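\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\p{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{SDYM equations on the self-dual background:\\ the number of unknown functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local forms of the ASDYM equations on an anti-self-dual conformal background, for a gauge algebra of dimension $r$. Bogdanov's form has $2+2r$ unknowns and covers neutral signature. We confirm the form he conjectured for all signatures, and show that $r$ unknowns suffice when the curvature has rank three. The main result is a lower bound. A scalar equation which parametrises such fields on a varying background, with no redundant functions of three variables, has order two or four. So the general system cannot be reduced to one equation of order $6+2r$, and the two-component system of Dunajski, Ferapontov and Kruglikov for the background is optimal.
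\end{abstract}

\section{Introduction}
The equations
\begin{equation}
W_+=0,\qquad \mathbf F_+=0 \label{ASD}
\end{equation}
describe an anti-self-dual (ASD) conformal structure in four dimensions together with an ASD Yang--Mills field. Here $W$ is the Weyl tensor and $\mathbf F$ is the curvature of a connection $\mathbf A$ with values in a matrix Lie algebra $\g$ of dimension $r\ge0$. We call a solution of (\ref{ASD}) a \emph{pair}. The system is integrable by twistor methods \cite{Penrose,AHS}. Up to coordinate and gauge transformations, analytic pairs depend on $6+2r$ functions of three variables.

To treat (\ref{ASD}) as an ordinary integrable system one looks for a determined local form with few unknowns. In signature $(2,2)$, Dunajski, Ferapontov and Kruglikov \cite{DFK} described the background by two functions, and Bogdanov \cite{B16} added the gauge field. His form has $2+2r$ unknowns, or $2+r$ after a matrix potential is introduced \cite{B24}.

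One might hope to reach a single unknown. This is possible in three dimensions. Einstein--Weyl geometry is governed by the Manakov--Santini system for two functions $u,v$ \cite{DFK}. Where $v_{xx}\neq0$, one of its equations can be solved for $u$, leaving a scalar equation of order four. In four dimensions, scalar equations are known for special backgrounds. Examples are the heavenly equations of order two \cite{Pleb} and Dunajski's equation of order four \cite{Dun}. Second-order equations with half-flat conformal structure were shown to be of Monge--Amp\`ere type in \cite{BFKN}. The integrability criterion of \cite{CK} admits scalar equations of any even order, but I know of no earlier restriction on that order.

We prove that the sequence of orders $2,4,\dots$ stops at four (Theorem~\ref{main}), and hence never reaches the general background. Before that we improve the local form of \cite{B16} in two more elementary ways: we extend it to every signature, and we eliminate the background from it.

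\section{Extended Lax pair in all signatures}
We represent a conformal structure by a symmetric bivector $q$, the inverse of a metric. The known local form is the following.

\begin{theorem}[\cite{DFK}, \cite{B16}]\label{known}
In signature $(2,2)$ and in the holomorphic case, every pair is locally given by functions $F,G$ and $\g$-valued functions $A_1,A_2$ such that
\begin{gather*}
\p_xQF+\p_yQG=0,\qquad v_2QG+v_1QF=0,\\
\p_xA_2=\p_yA_1,\qquad v_1A_2-v_2A_1+[A_1,A_2]=0 .
\end{gather*}
Here $v_1=\p_z+F_x\p_x+G_x\p_y$, $v_2=\p_w+F_y\p_x+G_y\p_y$, and the conformal structure is the symbol of $Q=v_2\p_x-v_1\p_y$.
\end{theorem}

These coordinates have no Euclidean real slice. For that reason Bogdanov \cite{B16} proposed the bivector
\begin{equation}
\tfrac12q=a\,\p_w\cdot\p_{\wt w}+b\,\p_z\cdot\p_{\wt w}+c\,\p_w\cdot\p_{\wt z}+d\,\p_z\cdot\p_{\wt z},\qquad ad-bc=1,\label{biv}
\end{equation}
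and conjectured that it also gives a general local form. Put $\wt\p_1=\p_{\wt z}$, $\wt\p_2=\p_{\wt w}$, $e_1=a\p_w+b\p_z$, $e_2=-c\p_w-d\p_z$. His Lax pair is
\begin{equation}
\nabla_i=X_i+\mathbf A(\wt\p_i-\lambda e_i),\qquad X_i=\wt\p_i-\lambda e_i+(\lambda^2f_i+\lambda g_i)\p_\lambda,\quad i=1,2.\label{Lax}
\end{equation}
The horizontal part of $[X_1,X_2]=0$ defines $f_i,g_i$ by
\begin{equation}
[e_1,e_2]=f_1e_2-f_2e_1,\qquad \wt\p_1e_2-\wt\p_2e_1=g_2e_1-g_1e_2,\label{fg}
\end{equation}
and the $\p_\lambda$ part gives three second-order equations
\begin{equation}
\begin{gathered}
\wt\p_1g_2=\wt\p_2g_1,\qquad e_1f_2=e_2f_1,\\
\wt\p_1f_2-\wt\p_2f_1-e_1g_2+e_2g_1+g_1f_2-g_2f_1=0 .
\end{gathered}\label{three}
\end{equation}
The next statement is a short consequence of classical twistor theory. I claim no novelty for its background half; a form of first heavenly type for $W_+=0$ is also considered in \cite{FK}.

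\begin{theorem}\label{herm}
For the bivector (\ref{biv}), the relation $[\nabla_1,\nabla_2]=0$ is equivalent to (\ref{ASD}). Every pair, holomorphic or smooth of neutral or Euclidean signature, is locally given by a solution of (\ref{three}) and of Yang's equation
\begin{equation}
q^{\mu\wt\nu}\,\p_{\wt\nu}(J^{-1}\p_\mu J)=0,\qquad \mu\in\{z,w\},\quad\wt\nu\in\{\wt z,\wt w\},\label{Yang}
\end{equation}
for a group-valued function $J$. The characteristic determinant of this system is a nonzero multiple of $q(\xi)^{3+r}$. In neutral signature all variables are real. In Euclidean signature, with a compact gauge group, $\wt z=\bar z$, $\wt w=\bar w$, and $(q^{\mu\wt\nu})$ and $J$ are positive Hermitian.
\end{theorem}

\begin{proof}
The planes spanned by $\wt\p_i-\lambda e_i$ are the $\alpha$-planes, and $\mathbf F_+=0$ means that $\mathbf F$ vanishes on them. Their Levi-Civita lift to the bundle of $\alpha$-planes is spanned by fields $\wt\p_i-\lambda e_i+m_i\p_\lambda$. The Frobenius curvature of the lift is vertical and equals the quartic $W_+(\lambda)$, up to a nonzero factor \cite{Penrose,AHS}. The commutator of these two fields has no $\wt\p_i$ components, so it is itself vertical. This forces $m_i=\lambda^2f_i+\lambda g_i$ with (\ref{fg}). Thus (\ref{three}) is $W_+=0$, and $W_+(\lambda)$ always vanishes at $\lambda=0,\infty$. When $[X_1,X_2]=0$, the matrix part of $[\nabla_1,\nabla_2]$ is $\mathbf F(\wt\p_1-\lambda e_1,\wt\p_2-\lambda e_2)$. This proves the equivalence.

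Now take any pair. In the holomorphic and neutral cases the lifted distribution is integrable. Near a given $\alpha$-plane it has a first integral with nonzero $\lambda$-derivative, and a level set of this integral is the graph of an integrable field of $\alpha$-planes. Doing this at two distinct $\alpha$-planes over one point gives two transverse null foliations. Their first integrals $(z,w)$ and $(\wt z,\wt w)$ bring $q$ to the form (\ref{biv}), after rescaling and, if necessary, reversing a coordinate. In the Euclidean case the twistor space is a complex manifold \cite{AHS}. A holomorphic surface transverse to a fibre is the graph of an integrable orthogonal complex structure, and we take $z,w$ holomorphic for it.

The connection is flat along both coordinate distributions. So in a suitable gauge (a holomorphic frame in the Euclidean case) $A_{\wt\nu}=0$ and $A_\mu=J^{-1}\p_\mu J$. The remaining ASDYM equation is (\ref{Yang}).

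Let $o,\iota$ be the spinors of the two coordinate $\alpha$-planes. Variations of (\ref{biv}) have the form $h_{AB}o_{(A'}\iota_{B')}$, and $W_+=\Psi_{(A'B'}o_{C'}\iota_{D')}$. The symbol of $\Psi$ is $h_{AB}\mapsto\xi^A_{A'}\xi^B_{B'}h_{AB}$, whose determinant is proportional to $q(\xi)^3$. Equation (\ref{Yang}) contributes $q(\xi)^r$.
\end{proof}

Three independent components of an ASD curvature determine the conformal structure. This observation is due to Urbantke \cite{Urb} and underlies the pure connection descriptions of Einstein metrics (see \cite{Fine}). Here it removes the background from the list of unknowns. We say that $\mathbf F$ has \emph{rank three} if its components span all ASD two-forms. For $r\ge3$ this is the generic case.

\begin{theorem}\label{pure}
In each signature, pairs with curvature of rank three are locally described by a determined system for the $r$ components of $J$ alone. It consists of three equations of order four and $r-3$ of order two, and its characteristic determinant is a nonzero multiple of $q(\xi)^{3+r}$.
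\end{theorem}

\begin{proof}
Let $Y_{\mu\wt\nu}=\p_{\wt\nu}(J^{-1}\p_\mu J)$. In the Euclidean case conjugate $Y$ by $J^{1/2}$, so that it becomes a real $\g$-valued form. Choose a basis of $\g$ in which the components $Y^1,Y^2,Y^3$ are linearly independent. The first three equations of (\ref{Yang}) then determine $q$ up to scale by Cramer's rule, as a function $q[J]$ of the 2-jet of $J$. We work on the open set of jets where $q[J]$ is nondegenerate and of the required signature, and impose (\ref{three}) for $q[J]$ together with the other $r-3$ components of (\ref{Yang}). By Theorem~\ref{herm} this system is equivalent to (\ref{ASD}).

Let $j$ be the variation of $J$ in the same trivialisation. At top order, $\delta q^{\mu\wt\nu}Y_{\mu\wt\nu}^i$ is a fixed nonzero multiple of $q(\xi)j^i$ for $i\le3$. Hence $\delta q$ is $q(\xi)$ times an invertible linear function of $(j^1,j^2,j^3)$. The symbol of the system is block triangular, with determinant proportional to $q(\xi)^3\,q(\xi)^3\,q(\xi)^{r-3}$.
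\end{proof}

For a three-dimensional gauge algebra this gives three unknowns, in place of eight in Theorem~\ref{known} or five with the potential.

\section{Scalar equations}
From now on all data are holomorphic. Real-analytic equations of either signature are included by complexification.

A \emph{scalar form of order $\ell$} is an equation
\begin{equation}
\p_1^\ell\phi=E(x,\phi_\alpha),\qquad |\alpha|\le\ell,\quad\alpha_1<\ell,\qquad x=(x^1,\dots,x^4),\label{E}
\end{equation}
together with expressions for $q^{ij}$ and $A_i$, such that every solution gives a pair. The expressions may be arbitrary holomorphic functions of $x$ and finitely many derivatives of $\phi$, on a connected domain. No gauge is prescribed. Any scalar equation takes the shape (\ref{E}) near a point where its symbol is nonzero, after a linear change of $x$. We choose $\mathrm dx^1$ non-null, normalise $q^{11}=1$, and shrink the domain so that there is a holomorphic spin frame.

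Let $K$ be the field of meromorphic functions of $x$ and finitely many parametric derivatives $\phi_\alpha$ ($\alpha_1<\ell$). The total derivatives $D_i$ act on $K$. Let $\D=K[D_1,\dots,D_4]$, and let $\D_k$ be the operators of order at most $k$. All dimensions below are over $K$. Put
\[
Q=q^{ij}D_iD_j,\qquad P=D_1^\ell-\sum_\alpha\frac{\p E}{\p\phi_\alpha}D^\alpha,\qquad N=\D/\D P=\D\,\delta\phi .
\]
The elements $\delta\phi_\alpha=D^\alpha\delta\phi$ with $\alpha_1<\ell$ form a basis of $N$, so
\begin{equation}
\dim\D_k\delta\phi=\ell k^3/6+O(k^2).\label{growth}
\end{equation}
The variation $\delta f=\sum(\p f/\p\phi_\alpha)\,\delta\phi_\alpha$ is a derivation $K\to N$ which commutes with the $D_i$.

Let $h$ be the trace-free variation of the metric, $\mathbf a=\delta\mathbf A$, and $u=(h,\mathbf a)$. The components of $u$ lie in $N$ and satisfy the linearisation $\mathcal Lu=0$ of (\ref{ASD}). Infinitesimal coordinate and gauge transformations are given by the operator
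\[
\Gamma(\zeta,\chi)=\bigl(\text{trace-free part of }2\nabla_{(i}\zeta_{j)},\ \ \zeta^jF_{ji}+\nabla_i\chi\bigr),\qquad\mathcal L\Gamma=0 .
\]
A row $L$ of operators from $\D$ is \emph{invariant} if $L\Gamma=0$. Let $\nu(k)$ be the dimension of the space of elements $Lu\in N$, where $L$ is invariant of order at most $k$. This is the number of parameters on which the $k$-jet of the pair depends, modulo equivalence.

By (\ref{growth}), $\nu(k)\le\ell k^3/6+O(k^2)$. We call the form \emph{effective} if $\nu(k)=\ell k^3/6+o(k^3)$. This says that none of the $\ell$ Cauchy data of (\ref{E}) is redundant. We call the background \emph{rigid} if $Lh=0$ in $N$ for every invariant $L$ that involves only $h$. This says that the equivalence class of the conformal structure does not vary with the solution.

\begin{theorem}\label{main}
Consider a scalar form of order $\ell$.
\begin{itemize}
\item[(a)] If it is effective, then $\ell=2m$ and $P$ satisfies the Levi conditions
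\begin{equation}
P=Q^m+\sum_{j<m}P_jQ^j,\qquad P_j\in\D_{m-j}.\label{Levi}
\end{equation}
\item[(b)] If (\ref{Levi}) holds and the background is not rigid, then $m\le2$.
\end{itemize}
Hence an effective scalar form with a non-rigid background has order two or four.
\end{theorem}

The bound is attained. In the notation of Theorem~\ref{known} put $F=\Theta_y$, $G=-\Theta_x$ and $f=\Theta_{wx}-\Theta_{zy}+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2$. The second heavenly equation $f=0$ has linearisation $Q$. Dunajski's equation $Qf=0$ has linearisation $Q^2$ plus an operator of order two. Both are effective, since the conformal structure fixes $\Theta$ and the coordinates up to functions of two variables (cf.\ \cite{KS}).

Call a scalar form \emph{general} if, for every $k$, the $k$-jets of its pairs and of all equivalent pairs fill a set with nonempty interior among the $k$-jets of all analytic pairs. This is weaker than asking that every pair be obtained locally.

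\begin{corollary}
For any gauge algebra and any signature, there is no general scalar form of order at most $6+2r$. In particular, in the neutral and holomorphic cases, the least number of unknowns in a determined general form of $W_+=0$ with six Cauchy data is two.
\end{corollary}

\begin{proof}
At a non-null covector the symbols of $W_+$ and $\mathbf F_+$ are surjective. So (\ref{ASD}) can be solved for the second $x^1$-derivatives of five components of $q$ and the first $x^1$-derivatives of $3r$ components of $\mathbf A$. By the Cauchy--Kovalevskaya theorem, the $k$-jets of pairs form a manifold of dimension
\[
d_k=(9+4r)\binom{k+4}4-5\binom{k+2}4-3r\binom{k+3}4 .
\]
Consider the map sending a jet of a solution of (\ref{E}) and a jet of a transformation to the $k$-jet of the transformed pair. For a general form, Sard's theorem gives a point where its differential is onto. By equivariance we may take the transformation there to be the identity. The image of the differential is spanned by the $k$-jets of $u$ and of $\Gamma(\zeta,\chi)$, the latter including shifts of the base point. The generic rank is at least the rank at this point, so
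\[
\nu(k)\ge d_k-(4+r)\binom{k+5}4=(6+2r)k^3/6+O(k^2).
\]
If $\ell\le6+2r$, it follows that $\ell=6+2r$ and the form is effective.

Forgetting the connection is a submersion on jets of pairs. So the same estimate with $r=0$ applies to the background, which is therefore not rigid. This contradicts Theorem~\ref{main}. Two unknowns suffice for the background by Theorem~\ref{known}.
\end{proof}

\section{Levi conditions}
We use the filtration in which $Q$ has the same weight as a first derivative:
\[
V_k=\sum_{j\ge0}\D_{k-j}Q^j,\qquad N_k=V_k\delta\phi .
\]
It comes from the theory of regular singularities \cite{KO}; its relation to Levi conditions is discussed in \cite{DT}. We prove the facts we need. Let $R=K[\xi_1,\dots,\xi_4]/(q(\xi))$. This is a graded domain with $\dim R_i=(i+1)^2$.

\begin{lemma}\label{filt}
We have $V_kV_l\subset V_{k+l}$ and $\D_k\subset V_k\subset\D_{2k}$. The graded ring $\gr\D=\bigoplus V_k/V_{k-1}$ is a Noetherian domain, free as a left $R$-module on the powers of the class $\tau$ of $Q$. If $\mu$ is the least integer with $P\in V_\mu$, then
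\[
\dim N_k=\mu k^3/3+O(k^2).
\]
\end{lemma}

\begin{proof}
The inclusions follow from $[Q,\D_i]\subset\D_{i+1}$. Since $q^{11}=1$, the operators $D^\alpha Q^j$ with $\alpha_1\le1$ form a basis of $\D$. Those with $|\alpha|+2j\le k$ span $\D_k$, so those with $|\alpha|+j\le k$ span $V_k$. Hence $\gr\D=\bigoplus R\tau^j$, and commutation with $\tau$ is a derivation of $R$. Thus $\gr\D$ is an Ore extension of a Noetherian domain, and is itself a Noetherian domain.

It follows that $V_k\cap\D P=V_{k-\mu}P$, so $\dim N_k=\dim V_k-\dim V_{k-\mu}$. Finally, $\dim V_k/V_{k-1}=\sum_{i\le k}(i+1)^2=k^3/3+O(k^2)$.
\end{proof}

Let $M_1$ be the $\D$-module generated by abstract symbols $u=(h,\mathbf a)$ with the relations $\mathcal Lu=0$. Let $M_0\subset M_1$ consist of the elements $Lu$ with $L$ invariant. It is the kernel of the homomorphism $Lu\mapsto L\Gamma$. The next lemma says that on these invariant quantities $Q$ costs only one derivative.

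\begin{lemma}\label{wave}
The module $M_0$ is generated by a finite-dimensional subspace $Z$ such that $\dim\D_kZ=O(k^3)$ and $V_kZ\subset\D_{k+c}Z$ for a constant $c$.
\end{lemma}

\begin{proof}
Let $Cu=(\nabla^ih_{ij},\nabla^i\mathbf a_i)$, and let $M_2$ be the quotient of $M_1$ by the relations $Cu=0$. The square operator $C\Gamma$ has order two and symbol
\[
(\zeta,\chi)\mapsto\bigl(q(\xi)\zeta_j+\tfrac12\xi_j\,\xi^i\zeta_i,\ q(\xi)\chi\bigr),
\]
whose determinant is nonzero. So $LC\Gamma=0$ implies $L=0$. Therefore $M_0$ embeds in $M_2$.

In $M_2$ put $\psi_{BC'A'B'}=\nabla^A_{C'}h_{ABA'B'}$. The divergence condition says that $\psi$ is symmetric in its primed indices. Hence $\nabla^B_{D'}\psi_{BC'A'B'}$ is determined by its totally symmetric part and by its contraction over $D'C'$. The first is a multiple of the linearised $W_+$, up to curvature terms of order zero in $h$. The second is a commutator of covariant derivatives applied to $h$, because $h$ is symmetric in $AB$. So $\nabla^B_{D'}\psi_{BC'A'B'}$ is a $K$-linear combination of components of $h$. The same is true of $\nabla^A_{A'}\mathbf a_{AB'}$, by the linearised Yang--Mills equation and $\nabla^i\mathbf a_i=0$.

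Let $U$ be the span of the components of $h,\psi,\mathbf a$. Regard each of these three fields as a spinor $\omega_A$ with additional indices. We have shown that $\nabla^A_{A'}\omega_A$ has components in $U$. Apply $\nabla^{A'}_B$. The square of the Dirac operator is a constant multiple of $Q$ up to terms of order one, so
\[
QU\subset\D_1U .
\]
Consequently $Q\D_kU\subset\D_{k+1}U$ and $V_kU=\D_kU$. Moreover $\D_kU/\D_{k-1}U$ is spanned by the $D^\alpha U$ with $|\alpha|=k$, $\alpha_1\le1$. So $\dim\D_kU=O(k^3)$.

Put $G_k=M_0\cap\D_kU$; then $V_lG_k\subset G_{k+l}$. The graded module of $(G_k)$ is a submodule of a finitely generated $K[\xi]$-module. Lifting its generators gives an integer $c$ with $G_k\subset\D_kG_c$ for all $k$. Take $Z=G_c$. Then $\D_kZ\subset\D_{k+c}U$ and $V_kZ\subset G_{k+c}\subset\D_{k+c}Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $M\subset N$ be the image of $M_0$, and write $Z$ also for the image of $Z$. The letter $c$ denotes various constants independent of $k$.

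The space $M\cap\D_k\delta\phi$ has dimension at least $\nu(k-c)$. By effectiveness and (\ref{growth}), the image of $\D_k\delta\phi$ in $N/M$ has dimension $o(k^3)$. Since $V_k\subset\D_{2k}$, the same holds for the image of $N_k$.

The graded module of the filtration $M\cap N_k$ is a submodule of $\gr N=\bigoplus N_k/N_{k-1}$. It is finitely generated, because $\gr\D$ is Noetherian. Lift its generators to $M=\D Z$. This gives $M\cap N_k\subset V_{k+c}Z$, and then $M\cap N_k\subset\D_{k+c}\delta\phi$ by Lemma~\ref{wave}. Thus
\[
\dim N_k\le\ell k^3/6+o(k^3).
\]
By Lemma~\ref{filt}, $2\mu\le\ell$. On the other hand $P\in V_\mu\subset\D_{2\mu}$, so $\ell=2\mu$. Put $m=\mu$. Then $P\in V_m$, and the coefficient of $D_1^{2m}$ in $P$ is one. This is (\ref{Levi}).
\end{proof}

\section{The second variation}
So far we have used only the linearised equation. The restriction on $m$ comes from the fact that the coefficients of $P$ are the first derivatives of a single function $E$. The following lemma does not use self-duality.

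\begin{lemma}\label{second}
If (\ref{Levi}) holds, then $\delta q^{ij}\in N_2$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $\D$ act on $N\otimes_KN$ by the Leibniz rule. For $L=\sum l_\alpha D^\alpha$ and $n\in N$ put $\delta L(n)=\sum\delta l_\alpha\otimes D^\alpha n$. Then
\begin{equation}
\delta(L_1L_2)(n)=\delta L_1(L_2n)+L_1\bigl(\delta L_2(n)\bigr).\label{prod}
\end{equation}
This is immediate for $L_1\in K$ and for $L_1=D_i$, and the general case follows by composition. The tensor
\[
S=\delta P(\delta\phi)=-\sum_{\alpha,\beta}\frac{\p^2E}{\p\phi_\alpha\p\phi_\beta}\,\delta\phi_\beta\otimes\delta\phi_\alpha
\]
is symmetric. We compute its leading part from (\ref{Levi}).

Suppose that the lemma fails. Let $k\ge3$ be the least integer such that all $\delta q^{ij}$ lie in $N_k$. With $P_m=1$, formula (\ref{prod}) gives
\begin{equation}
S=\sum_{j<m}\delta P_j(Q^j\delta\phi)+\sum_{0\le i<j\le m}P_jQ^i\,\delta Q(Q^{j-1-i}\delta\phi).\label{S}
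\end{equation}
The first sum lies in $N\otimes N_m$. For the second, note that
\begin{equation}
Q(n\otimes n')=Qn\otimes n'+2q^{ij}D_in\otimes D_jn'+n\otimes Qn' .\label{Qt}
\end{equation}
So $Q$ raises the weight of each factor by at most one. A derivative $D_i$ raises the weight of only one factor in each of its two terms. Since $\delta Q(Q^{j-1-i}\delta\phi)\in N_k\otimes N_{j+1-i}$ and $P_j\in\D_{m-j}$, the term $(i,j)$ of (\ref{S}) lies in
\[
N_{k+i}\otimes N_{m+1}+N\otimes N_m .
\]
Therefore $S\in N\otimes N_{m+1}$. By symmetry, $S\in N_{m+1}\otimes N$. As $k\ge3$, we have $m+1\le k+m-2$, and so the image of $S$ in
\[
(N/N_{k+m-2})\otimes(N/N_m)
\]
is zero.

The only term of (\ref{S}) which can contribute to this image has $i=m-1$, $j=m$. It is $Q^{m-1}\delta Q(\delta\phi)$, and its image lies in the subspace $\gr_{k+m-1}N\otimes\gr_{m+1}N$. We show that this image is nonzero.

By (\ref{Levi}), the class of $P$ in $\gr\D$ is monic of degree $m$ in $\tau$. So $\gr N$ is a free $R$-module with basis $\tau^j[\delta\phi]$, $j<m$. Hence $\gr N\otimes_K\gr N$ is free over
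\[
R\otimes_KR=K[\eta,\xi]/(q(\eta),q(\xi)),
\]
where $\eta$ acts on the first factor and $\xi$ on the second. This ring is a domain, because a nondegenerate quadric in four variables is geometrically integral. By (\ref{Qt}), the map which $Q$ induces from bidegree $(s,t)$ to $(s+1,t+1)$ is multiplication by $2q^{ij}\eta_i\xi_j\ne0$. The image in question is therefore
\[
(2q^{ij}\eta_i\xi_j)^{m-1}\sum_{i,j}[\delta q^{ij}]\otimes\xi_i\xi_j[\delta\phi],\qquad[\delta q^{ij}]\in\gr_kN .
\]
Here $\delta q^{11}=0$, the other nine monomials $\xi_i\xi_j$ are independent in $R$, and some $[\delta q^{ij}]$ is nonzero by the choice of $k$. So the image is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that $m\ge3$. We show that the background is rigid. By Lemma~\ref{second}, $h=H\delta\phi$ for a column $H$ of operators from $V_2=\D_2+\D_1Q+KQ^2$. Thus
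\[
H=TQ^2+\text{terms of order at most three},
\]
where $T$ is a trace-free symmetric tensor with components in $K$. Let $\mathcal W$ be the linearisation of $W_+$. It has order two and $\mathcal WH\delta\phi=0$. So the components of $\mathcal WH$ lie in $\D P$ and have order at most six.

If $m>3$, this forces $\mathcal WH=0$. If $m=3$, it gives $\mathcal WH=\kappa P$ with $\kappa\in K^5$. Comparing symbols of order six, we get $\sigma_{\mathcal W}(\xi)T=\kappa\,q(\xi)$. On a null covector $\xi_{AA'}=\rho_A\pi_{A'}$ this reads
\[
\pi_{(A'}\pi_{B'}T_{C'D')AB}\,\rho^A\rho^B=0 .
\]
As $\rho$ and $\pi$ are arbitrary, $T=0$, and so $\kappa=0$. In both cases $\mathcal WH=0$ is an identity between operators.

Now take the modules $M_0\subset M_1$ of Lemma~\ref{wave} for the background alone ($r=0$). Since $\mathcal WH=0$, the substitution $h\mapsto H$ defines a homomorphism $M_1\to\D$. The image of $Z$ generates a left ideal whose growth is $O(k^3)$. But $\dim\D_kL=\binom{k+4}4$ for every nonzero $L\in\D$. So $M_0$ is mapped to zero. Thus $LH=0$, and hence $Lh=0$ in $N$, for every invariant $L$ involving only $h$. The background is rigid.
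\end{proof}

\subsection*{Discussion, open questions}
The Corollary determines the least number of unknowns for the background in the neutral and holomorphic cases. In the other cases the bounds do not meet. For forms with $6+2r$ Cauchy data, the least number is two or three for the Euclidean background. It lies between two and $r$ for pairs with curvature of rank three. I do not know whether the three-function forms of Theorems~\ref{herm} and~\ref{pure} are optimal.

Theorem~\ref{main}(b) applies at every order, but it needs the Levi conditions. It does not exclude a general scalar form of order greater than $6+2r$ which violates them. By part (a), such an equation would have to carry redundant functions of three variables. Whether one exists is open.

\end{document}
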